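\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{clm}[prop]{Claim}
\newtheorem{prob}[prop]{Problem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Null subspaces for polynomials of odd degree]{Infinite-dimensional null subspaces for real polynomials of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
R. Aron and P. H\'ajek showed that every real Banach space with a weak$^*$ separable dual carries a homogeneous polynomial of odd degree which vanishes on no infinite-dimensional subspace. We show that the converse is false: the Hilbert space of dimension continuum carries such a polynomial in every odd degree $d\geq 15$. For cubic polynomials, we prove that the converse is true.
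\end{abstract}

\maketitle

\section{Introduction}

By a classical result going back to B. J. Birch \cite{birch}, a real homogeneous polynomial of odd degree vanishes on a linear subspace of any prescribed finite dimension, provided that it has enough variables. The passage to infinite-dimensional subspaces is much more delicate. Let us call a continuous $d$-homogeneous polynomial $P$ on a Banach space a \emph{$d$-form}, and a linear subspace on which $P$ is identically zero a \emph{null subspace} of $P$. Over the complex numbers, every form on an infinite-dimensional space has an infinite-dimensional null subspace \cite{PZ}. Over the reals, R. Aron and P. H\'ajek found that the size of the space matters:

\begin{thm}[\cite{AH}]\label{thm:AH}
Let $d\geq 3$ be odd and let $X$ be a real Banach space.
\begin{enumerate}
\item If $X^*$ is weak$^*$ separable, then some $d$-form on $X$ has no infinite-dimensional null subspace.
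\item If $X$ has density at least $\beth_{d+1}$, then every $d$-form on $X$ has an infinite-dimensional null subspace.
\end{enumerate}
\end{thm}

Here $\beth_0=\aleph_0$ and $\beth_{n+1}=2^{\beth_n}$, and we write $\cc=2^{\aleph_0}$. The hypothesis of (1) means that countably many continuous linear functionals separate the points of $X$. It covers all separable spaces as well as $\ell_\infty$ and $\ell_1(\cc)$. The two parts of the theorem leave a wide gap, which begins with the Hilbert space $\ell_2(\omega_1)$. The basic question is whether (1) describes the only obstruction.

\begin{prob}\label{prob:main}
Let $X$ be a real Banach space whose dual is not weak$^*$ separable. Must every form of odd degree on $X$ have an infinite-dimensional null subspace?
\end{prob}

There is some evidence for a positive answer. J. Ferrer \cite{ferrer} proved that on such a space, every form that is weakly continuous on bounded sets has a non-separable null subspace. For complex spaces satisfying the same hypothesis, T. Banakh, A. Plichko and A. Zagorodnyuk \cite{BPZ} found non-separable null subspaces for all quadratic forms.

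We show that the answer is nevertheless negative, even for Hilbert spaces. No additional set-theoretic assumption is needed.

\begin{mthm}
For every odd $d\geq 15$ there is a $d$-form on the real Hilbert space $\ell_2(\cc)$ all of whose null subspaces are finite-dimensional.
\end{mthm}

By restriction, the same holds for $\ell_2(\omega_1)$. Some lower bound on the degree is necessary, because for cubic forms Problem \ref{prob:main} has a positive answer.

\begin{thm}\label{thm:cubic}
Let $X$ be a real Banach space whose dual is not weak$^*$ separable. Then any finitely many $3$-forms on $X$ have a common infinite-dimensional null subspace.
\end{thm}

Together with Theorem \ref{thm:AH}(1), this closes the gap in degree three.

\begin{mcor}
A real Banach space carries a $3$-form with no infinite-dimensional null subspace if and only if its dual is weak$^*$ separable.
\end{mcor}

The proof of the Main Theorem rests on a difference between linear and cubic forms. Countably many linear functionals on $\ell_2(\cc)$ always have a common non-zero zero, but countably many cubic forms need not. This gives a cubic map $\Phi$ from $\ell_2(\cc)$ into a sequence space which vanishes only at the origin. We compose $\Phi$ with a quintic $A$ that has no infinite-dimensional null subspace. The form $A$ is a variant of the example in \cite{AH}: the use of a triangular array of rapidly decreasing weights, which underlies Lemma \ref{lm:gradient}, is due to Aron and H\'ajek. The difficulty is that $\Phi$ does not map subspaces to subspaces. We have to show that the zero set of $A$ cannot contain even the curved image of an infinite-dimensional space.

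\begin{remark}
In degree $15$, the proof works for every real Banach space that admits an injective bounded operator into $\ell_3(\cc)$.
\end{remark}

A related line of research asks when \emph{non-separable} null subspaces exist. See \cite{ABRZ} for real quadratic forms, and the paper of A. Avil\'es and S. Todorcevic \cite{AT} for complex forms. The book \cite{lineability} surveys linear subspaces of zero sets of polynomials in general.

\medskip

From now on all spaces are real. For a form $A$, we write $DA(z)a$ for the coefficient of $t$ in $A(z+ta)$. We repeatedly use the following consequence of the Borsuk--Ulam theorem: $s$ forms of odd degree on a space of dimension greater than $s$ have a common non-zero zero. The Main Theorem is proved in Section \ref{sec:main} and Theorem \ref{thm:cubic} in Section \ref{sec:cubic}; the two sections are independent.

\section{The proof of the Main Theorem}\label{sec:main}

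We define the quintic $A$ in Section \ref{sec:quintic} and the cubic map $\Phi$ in Section \ref{sec:moments}. Their composition is analysed in Section \ref{sec:proof}.

\subsection{A quintic form on sequences}\label{sec:quintic}

For integers $1\leq l\leq j$ let $\theta_{lj}=2^{-j2^l}$. For a real sequence $z=(z_j)_{j\geq 1}$ put
$$A(z)=\sum_{1\leq l\leq j}\theta_{lj}\,z_l z_j^4$$
whenever the series converges absolutely. The weights are summable, so $A$ is a $5$-form on $\ell_\infty$.

We also need $A$ on some other spaces. Say that $z$ \emph{vanishes below $k$} if $z_j=0$ for all $j<k$. Let $E_k$ be the space of sequences $z$ that vanish below $k$ and satisfy
$$\|z\|_k=\Big(\sum_{j\geq k}\theta_{kj}z_j^4\Big)^{1/4}<\infty .$$
This is a weighted $\ell_4$-space, and its closed balls are compact in the topology of coordinatewise convergence. It contains every bounded sequence that vanishes below $k$. If $z\in E_k$ vanishes below some $i\geq k$, then $z\in E_i$.

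For $z\in E_k$ we split off the terms with $l=k$:
\begin{equation}\label{eq:split}
A(z)=z_k\|z\|_k^4+R_k(z),\qquad R_k(z)=\sum_{k<l\leq j}\theta_{lj}\,z_lz_j^4 .
\end{equation}
If $k<l\leq j$, then
$$\log_2\big(\theta_{lj}\,\theta_{kl}^{-1/4}\theta_{kj}^{-1}\big)=-j2^l+\tfrac14\, l2^k+j2^k\leq -\tfrac34\, j2^k\leq -j .$$
Since $|z_j|\leq\theta_{kj}^{-1/4}\|z\|_k$, it follows that for all $u^1,\dots,u^5\in E_k$,
\begin{equation}\label{eq:weights}
\theta_{lj}\,|u^1_l u^2_j u^3_j u^4_j u^5_j|\leq 2^{-j}\,\|u^1\|_k\cdots\|u^5\|_k\qquad (k<l\leq j).
\end{equation}
As $\sum_j j2^{-j}<\infty$, we see that $A$ is a $5$-form on each $E_k$.

\begin{lemma}\label{lm:gradient}
For every non-zero $a\in E_k$ there is an $N$ such that $DA(z)a\neq 0$ for all non-zero $z\in E_k$ that vanish below $N$. In particular, every null subspace of $A$ in $E_k$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $i$ be the least index with $a_i\neq 0$. If $z\in E_k$ vanishes below $N>i$, then $a,z\in E_i$ and
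$$DA(z)a=a_i\|z\|_i^4+\sum_{\substack{i<l\leq j\\ j\geq N}}\theta_{lj}\big(a_lz_j^4+4z_lz_j^3a_j\big).$$
By \eqref{eq:weights}, the last sum has absolute value at most $5\|a\|_i\|z\|_i^4\sum_{j\geq N}j2^{-j}$. So it suffices to take $N$ with $5\|a\|_i\sum_{j\geq N}j2^{-j}<|a_i|$.

An infinite-dimensional null subspace containing $a$ would contain a non-zero $z$ vanishing below $N$. Then $A(z+ta)=0$ for all $t$, which contradicts $DA(z)a\neq 0$.
\end{proof}

The form $A$ is not continuous for coordinatewise convergence on bounded subsets of $E_k$, but we can identify the error exactly. For $z,r\in E_k$ let
\begin{equation}\label{eq:H}
H_k(z,r)=A(z+r)-(z_k+r_k)\|r\|_k^4 .
\end{equation}
The next lemma is an elementary instance of the Brezis--Lieb decomposition \cite{BL}.

\begin{lemma}\label{lm:cont}
For fixed $z\in E_k$, the function $r\mapsto H_k(z,r)$ is continuous for coordinatewise convergence on every bounded subset of $E_k$.
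\end{lemma}

\begin{proof}
By \eqref{eq:split},
$$H_k(z,r)=(z_k+r_k)\sum_{j\geq k}\theta_{kj}\big((z_j+r_j)^4-r_j^4\big)+R_k(z+r).$$
It is enough to see that both series converge uniformly for $r$ in a bounded set. For $R_k(z+r)$ this follows from \eqref{eq:weights}. In the first series, $(z_j+r_j)^4-r_j^4$ is a linear combination of the monomials $z_j^ir_j^{4-i}$ with $1\leq i\leq 4$. By H\"older's inequality,
$$\sum_{j\geq N}\theta_{kj}|z_j|^i|r_j|^{4-i}\leq\Big(\sum_{j\geq N}\theta_{kj}z_j^4\Big)^{i/4}\|r\|_k^{4-i},$$
and the first factor on the right tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Cubic forms without common zeros}\label{sec:moments}

We use $[0,1]$ as an index set of size $\cc$. For $x\in\ell_3([0,1])$ and $j\geq 1$ let
\begin{equation}\label{eq:moments}
\Phi_j(x)=\sum_{\gamma\in[0,1]}x_\gamma^3\,\gamma^{j-1},
\end{equation}
where $0^0=1$, and let $\Phi(x)=(\Phi_j(x))_{j\geq 1}$.

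\begin{lemma}\label{lm:moments}
The map $\Phi:\ell_3([0,1])\to\ell_\infty$ is a continuous $3$-homogeneous polynomial, and $\Phi(x)\neq 0$ whenever $x\neq 0$.
\end{lemma}

\begin{proof}
The associated trilinear map is bounded by H\"older's inequality. The numbers $\Phi_j(x)$ are the moments of the finite signed measure $\sum_\gamma x_\gamma^3\delta_\gamma$ on $[0,1]$. If they all vanish, then this measure is zero by the Weierstrass approximation theorem, and so $x=0$.
\end{proof}

\subsection{Proving the Main Theorem}\label{sec:proof}

We only use the properties of $\Phi$ listed in Lemma \ref{lm:moments}.

\begin{prop}\label{prop:comp}
Let $X$ be a Banach space and let $\Phi:X\to\ell_\infty$ be a continuous $3$-homogeneous polynomial with $\Phi(x)\neq 0$ for all $x\neq 0$. Then the $15$-form $A\circ\Phi$ has no infinite-dimensional null subspace.
\end{prop}

The Main Theorem follows at once. Indeed, the inclusion $\ell_2([0,1])\subseteq\ell_3([0,1])$ is bounded, so the proposition applies to the map \eqref{eq:moments} on $\ell_2([0,1])$. For odd $d\geq 15$, the $d$-form $\langle x,x\rangle^{(d-15)/2}A(\Phi(x))$ has the same zeros as $A\circ \Phi$.

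To prove the proposition, suppose that $A\circ\Phi$ vanishes on a subspace $W\subseteq X$ of countably infinite algebraic dimension. Let $k$ be the least index such that the coordinate $\Phi_k$ is not identically zero on $W$. Then $\Phi(W)\subseteq E_k$. For the rest of this section we write $E$, $\|\cdot\|$ and $H$ for $E_k$, $\|\cdot\|_k$ and $H_k$. Our target is the following statement, which we will eventually contradict.

\begin{clm}\label{clm:novertex}
There is no non-zero $a\in E$ such that $DA(\Phi(w))a=0$ for all $w$ in some infinite-dimensional subspace $W'\subseteq W$.
\end{clm}

\begin{proof}
Given $a\neq 0$, take $N$ from Lemma \ref{lm:gradient}. By the Borsuk--Ulam theorem there is a non-zero $w\in W'$ such that $\Phi(w)$ vanishes below $N$. Since $\Phi(w)\neq 0$, we get $DA(\Phi(w))a\neq 0$.
\end{proof}

In Steps 1--3 we study how $\Phi$ changes in suitably chosen directions $y_n$. In Steps 4 and 5 we use these directions to produce a vector $a$ forbidden by Claim \ref{clm:novertex}.

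\medskip

\textbf{Step 1.} Choose a basis $e_1,e_2,\dots$ of $W$ with $\Phi_k(e_1)\neq 0$. Let $W_m=\spn\{e_1,\dots,e_m\}$ and let $B_m$ be the closed unit ball of $W_m$. Let $T=(T_j)_{j\geq 1}:W^3\to E$ be the symmetric trilinear map with $T(w,w,w)=\Phi(w)$. By the Borsuk--Ulam theorem, for each $n$ there is a non-zero $y_n\in W$ with
$$\Phi_j(y_n)=0\quad\text{and}\quad T_j(e_p,e_q,y_n)=0\qquad\text{for all } j,p,q\leq n .$$
For $w\in W$ and $t\in\R$ we have
\begin{equation}\label{eq:expand}
\Phi(w+ty_n)=\Phi(w)+tQ_n(w)+t^2L_n(w)+t^3c_n ,
\end{equation}
where
$$Q_n(w)=3T(w,w,y_n),\qquad L_n(w)=3T(w,y_n,y_n),\qquad c_n=\Phi(y_n)\neq 0 .$$
By the choice of $y_n$, the following holds for each $w\in W$ and each $j$:
\begin{equation}\label{eq:deep}
\text{the $j$th coordinates of $Q_n(w)$ and $c_n$ are zero for all large $n$.}
\end{equation}
We have no such control over $L_n(w)$, which is even in $y_n$.

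We measure the size of the increment in \eqref{eq:expand} on $W_m$ by
$$s_n(m)=\max\Big\{\sup_{w\in B_m}\|Q_n(w)\|,\ \sup_{w\in B_m}\|L_n(w)\|^{1/2},\ \|c_n\|^{1/3}\Big\}.$$
These numbers are positive and non-decreasing in $m$. Passing to a subsequence of $(y_n)$, which preserves \eqref{eq:deep}, we may assume that $s_n(m)/s_n(m')$ converges as $n\to\infty$ for all $m\leq m'$.

From now on, limits in $n$ are taken along a fixed non-principal ultrafilter. Thus every bounded sequence $(u_n)$ in $E$ has a coordinatewise limit $u\in E$, and $\|u\|\leq\lim_n\|u_n\|$.

\medskip

\textbf{Step 2.} We now rescale \eqref{eq:expand} and pass to the limit.

\begin{clm}\label{clm:limit}
Fix $m$ and let $t_n=1/s_n(m)$. Let $U$ be a subspace with $W_m\subseteq U\subseteq W$ such that the sequences $t_nQ_n(w)$ and $t_n^2L_n(w)$ are bounded for each $w\in U$. Let $L(w)$ be the coordinatewise limit of $t_n^2L_n(w)$. Then the linear map $L:U\to E$ satisfies the following:
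\begin{enumerate}
\item $DA(\Phi(w))L(w)=0$ for all $w\in U$,
\item $A(L(w))=0$ for all $w\in U$ with $L(w)_k=0$, and
\item $L$ is not identically zero on $W_m$.
\end{enumerate}
\end{clm}

Note that $U=W_m$ always satisfies the hypothesis.

\begin{proof}
For $w\in U$ and $\tau\in\R$ let $z=\Phi(w)+\tau^2L(w)$ and
$$r_n=r_n(w,\tau)=\tau\, t_nQ_n(w)+\tau^2\big(t_n^2L_n(w)-L(w)\big)+\tau^3\,t_n^3c_n .$$
The sequence $(r_n)$ is bounded, and it tends to $0$ coordinatewise by \eqref{eq:deep}. By \eqref{eq:expand} we have $z+r_n=\Phi(w+\tau t_ny_n)$, and hence
$$0=A(z+r_n)=H(z,r_n)+\big(z_k+(r_n)_k\big)\|r_n\|^4 .$$
By Lemma \ref{lm:cont}, $H(z,r_n)$ tends to $H(z,0)=A(z)$. Writing $\Delta(w,\tau)=\lim_n\|r_n(w,\tau)\|^4$, we obtain
\begin{equation}\label{eq:identity}
A\big(\Phi(w)+\tau^2L(w)\big)+\big(\Phi_k(w)+\tau^2L(w)_k\big)\,\Delta(w,\tau)=0 .
\end{equation}

For $u,u',u''\in E$, the expression $\|\tau u+\tau^2u'+\tau^3u''\|^4$ is a polynomial in $\tau$ involving only the powers $\tau^4,\dots,\tau^{12}$. Its coefficients are bounded in terms of the norms of $u,u',u''$, and the coefficient of $\tau^{12}$ is $\|u''\|^4$. So $\Delta(w,\tau)$ is a polynomial in $\tau$ divisible by $\tau^4$, whose coefficient of $\tau^{12}$ is $\lim_n\|t_n^3c_n\|^4$.

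The first term of \eqref{eq:identity} has degree at most $10$ in $\tau$. For $w=e_1$, the factor in front of $\Delta$ is a non-zero polynomial. Therefore $\Delta(e_1,\tau)$ has degree at most $10$, that is,
\begin{equation}\label{eq:cn}
\lim_n\|t_n^3c_n\|=0 .
\end{equation}
We may therefore omit the last term of $r_n$ when computing $\Delta$. So for every $w\in U$, the polynomial $\Delta(w,\tau)$ involves only the powers $\tau^4,\dots,\tau^8$. The coefficient of $\tau^2$ in \eqref{eq:identity} now gives (1). If $L(w)_k=0$, then the coefficient of $\tau^{10}$ gives (2).

For (3), suppose that $L$ vanishes on $W_m$. Since $A(\Phi(w))=0$, equation \eqref{eq:identity} becomes $\Phi_k(w)\Delta(w,\tau)=0$ for $w\in W_m$. If $\Phi_k(w)\neq 0$, then $r_n(w,1)$ and $r_n(w,-1)$ tend to $0$ in norm. Taking their sum and difference and using \eqref{eq:cn}, we get
$$\lim_n\|t_nQ_n(w)\|=\lim_n\|t_n^2L_n(w)\|=0 .$$
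The points $w$ with $\Phi_k(w)\neq 0$ are dense in $B_m$, because $\Phi_k$ is a non-zero polynomial on $W_m$. The maps $t_nQ_n$ and $t_n^2L_n$ are homogeneous polynomials of degree at most $2$ and norm at most $1$ on $W_m$, so they are uniformly Lipschitz on the compact set $B_m$. Hence they tend to $0$ uniformly on $B_m$. Together with \eqref{eq:cn}, this gives $\lim_n t_ns_n(m)=0$, whereas $t_ns_n(m)=1$ for all $n$.
\end{proof}

\medskip

\textbf{Step 3.} Next, we show that the scales $s_n(m)$ keep growing with $m$.

\begin{clm}\label{clm:growth}
For every $m$ there is an $m'>m$ with $\lim_n s_n(m)/s_n(m')=0$.
\end{clm}

\begin{proof}
Suppose this fails for $m$. Then the sequence $s_n(m')/s_n(m)$ is bounded for each $m'>m$, so Claim \ref{clm:limit} applies with $U=W$. By (2), the space $\{u\in L(W):u_k=0\}$ is a null subspace of $A$, and it is finite-dimensional by Lemma \ref{lm:gradient}. Thus $L$ has finite rank, and $\ker L$ is infinite-dimensional.

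By (3), there is a $v\in W$ with $a=L(v)\neq 0$. Let $w\in\ker L$ and $\eps\neq 0$. Since $L(w+\eps v)=\eps a$, part (1) gives $DA(\Phi(w+\eps v))a=0$. Letting $\eps\to 0$, we find that $DA(\Phi(w))a=0$ for all $w\in\ker L$. This contradicts Claim \ref{clm:novertex}.
\end{proof}

\medskip

\textbf{Step 4.} The gap between two scales lets us translate the whole of $\Phi(W_m)$ in a common direction while remaining, in the limit, inside the zero set of $A$. To express this, let $K_m$ be the set of all $a\in E$ with $\|a\|\leq 1$ such that
\begin{equation}\label{eq:K}
H(\Phi(w),\rho a)+\big(\Phi_k(w)+\rho a_k\big)\rho^4=0\qquad\text{for all } w\in W_m,\ \rho\in\R .
\end{equation}

\begin{clm}\label{clm:K}
Each $K_m$ is non-empty.
\end{clm}

\begin{proof}
Take $m'$ from Claim \ref{clm:growth} and let $t_n=1/s_n(m')$. Apply Claim \ref{clm:limit}(3) with $m'$ in place of $m$ and $U=W_{m'}$. We get a $v\in W_{m'}$ such that the bounded sequence $u_n=t_n^2L_n(v)$ has a non-zero coordinatewise limit. In particular $\lim_n\|u_n\|>0$, and after rescaling $v$ we may assume that $\lim_n\|u_n\|=1$. Let $a$ be the coordinatewise limit of $(u_n)$, so that $\|a\|\leq 1$. We show that $a\in K_m$.

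Fix $w\in W_m$ and $\rho\in\R$. For $0<\eps\leq 1$ consider the points
$$x_n=w+\eps^2\rho v+\eps^{-1}t_ny_n\in W .$$
By \eqref{eq:expand} and the linearity of $L_n$,
\begin{align*}
\Phi(x_n)-\Phi(w)-\rho u_n={}&\big(\Phi(w+\eps^2\rho v)-\Phi(w)\big)\\
&+\eps^{-1}t_n\big(Q_n(w+\eps^2\rho v)-Q_n(w)\big)\\
&+\eps^{-1}t_nQ_n(w)+\eps^{-2}t_n^2L_n(w)+\eps^{-3}t_n^3c_n .
\end{align*}
The first line on the right has norm $O(\eps^2)$. The second has norm $O(\eps)$ uniformly in $n$, because the quadratic maps $t_nQ_n$ have norm at most $1$ on $W_{m'}$. For fixed $\eps$, the third line tends to $0$ in norm, because $t_ns_n(m)\to 0$. Hence
$$\lim_n\|\Phi(x_n)-\Phi(w)-\rho u_n\|\leq C\eps ,$$
where $C$ does not depend on $\eps$. Now $A(\Phi(x_n))=0$, the form $A$ is Lipschitz on bounded subsets of $E$, and $\eps$ is arbitrary. Therefore
$$\lim_n A(\Phi(w)+\rho u_n)=0 .$$
On the other hand, \eqref{eq:H} says that
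$$A(\Phi(w)+\rho u_n)=H(\Phi(w),\rho u_n)+\big(\Phi_k(w)+\rho (u_n)_k\big)\rho^4\|u_n\|^4 .$$
By Lemma \ref{lm:cont}, this tends to the left-hand side of \eqref{eq:K}.
\end{proof}

\medskip

\textbf{Step 5.} Give the unit ball of $E$ the topology of coordinatewise convergence, in which it is compact. The sets $K_m$ are decreasing, non-empty by Claim \ref{clm:K}, and closed by Lemma \ref{lm:cont}. So there is an $a\in\bigcap_mK_m$. By \eqref{eq:H} and \eqref{eq:K},
$$A(\Phi(w)+\rho a)+\big(\Phi_k(w)+\rho a_k\big)\rho^4\big(1-\|a\|^4\big)=0\qquad\text{for all } w\in W,\ \rho\in\R .$$
If $a$ were $0$, then taking $w=e_1$ and $\rho=1$ would give $\Phi_k(e_1)=0$. So $a\neq 0$. The coefficient of $\rho$ in this identity shows that $DA(\Phi(w))a=0$ for all $w\in W$. This contradicts Claim \ref{clm:novertex}, and proves Proposition \ref{prop:comp} and the Main Theorem. \qed

\section{Cubic forms}\label{sec:cubic}

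We turn to Theorem \ref{thm:cubic}. Assume that $X^*$ is not weak$^*$ separable, and let $P_1,\dots,P_r$ be $3$-forms on $X$ with symmetric trilinear forms $T_1,\dots,T_r$. For a subspace $V\subseteq X$, let $\QQ(V)$ be the linear span of the quadratic forms
$$z\mapsto T_i(v,z,z)\qquad (v\in V,\ i\leq r).$$
As in Birch's argument, we enlarge a null subspace $V$ one vector at a time, using vectors on which the relevant forms are diagonal. The obstacle is that $\QQ(V)$ might contain a definite form. We will find finitely many linear conditions on $V$ that rule this out at every stage.

\subsection{Large subspaces and a trace}

Call a subspace of $X$ \emph{large} if it is the common kernel of countably many elements of $X^*$. Countable intersections of large subspaces are large. By our assumption, $\{0\}$ is not large. Hence every large subspace is infinite-dimensional, since otherwise finitely many further functionals would cut it down to $\{0\}$.

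For $z\in X$, let $\hat z$ denote the evaluation functional $q\mapsto q(z)$ on quadratic forms.

\begin{lemma}\label{lm:stable}
Let $\QQ$ be a finite-dimensional space of $2$-forms on $X$. There are a large subspace $Y$ and a closed set $C\subseteq\QQ^*$ such that, for every large $Y'\subseteq Y$, the closure of $\{\hat z|_{\QQ}:z\in Y'\}$ is $C$.
\end{lemma}

\begin{proof}
Fix a countable base of $\QQ^*$. For each basic open set $O$, choose if possible a large subspace $Y_O$ such that $\hat z|_\QQ\notin O$ for all $z\in Y_O$. Let $Y$ be the intersection of the chosen subspaces. If a basic open set meets the image of $Y$, then it meets the image of every large subspace. So we can take $C$ to be the closure of the image of $Y$.
\end{proof}

We recursively choose linearly independent vectors $z_1,z_2,\dots$, large subspaces $X=Y_0\supseteq Y_1\supseteq\cdots$ and closed sets $C_1,C_2,\dots$. Writing $V_n=\spn\{z_1,\dots,z_n\}$ and $\QQ_n=\QQ(V_n)$, we require the following:
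\begin{enumerate}
\item[(a)] $z_n\in Y_{n-1}$,
\item[(b)] $T_i(v,v',z)=0$ for all $v,v'\in V_n$, $z\in Y_n$ and $i\leq r$,
\item[(c)] $Y_n$ and $C_n$ satisfy the conclusion of Lemma \ref{lm:stable} for $\QQ_n$, and
\item[(d)] for all $N\geq m$, the set $\{\hat z_n|_{\QQ_m}:n>N\}$ is a dense subset of $C_m$.
\end{enumerate}
Once $z_n$ is chosen, (b) and (c) are arranged by shrinking $Y_{n-1}$. For (d), consider the countably many pairs $(m,O)$ where $O$ is a basic open subset of $\QQ_m^*$ meeting $C_m$. We attend to each such pair at infinitely many stages $n>m$. At such a stage, the set of $z\in Y_{n-1}$ with $\hat z|_{\QQ_m}\in O$ is non-empty by (c). It is open in the infinite-dimensional space $Y_{n-1}$, so we can pick $z_n$ in this set and outside $V_{n-1}$.

By (a) and (b), the forms in $\QQ_m$ are diagonal beyond $m$. That is, for finite sums,
\begin{equation}\label{eq:diag}
q\Big(\sum_{n>m}t_nz_n\Big)=\sum_{n>m}t_n^2\,q(z_n)\qquad (q\in\QQ_m).
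\end{equation}

The subspace $\bigcap_nY_n$ is large. By (c), it contains vectors $u_1,u_2,\dots$ such that $\{\hat u_p|_{\QQ_m}:p\geq 1\}$ is a dense subset of $C_m$ for every $m$. Define the \emph{trace} of a $2$-form $q$ on $X$ by
$$\sigma(q)=\sum_{p\geq 1}\frac{q(u_p)}{2^p(1+\|u_p\|^2)} ,$$
and define linear functionals $f_1,\dots,f_r\in X^*$ by $f_i(x)=\sigma\big(T_i(x,\cdot,\cdot)\big)$.

\begin{lemma}\label{lm:block}
Suppose that $V\subseteq V_m$ is a subspace on which $f_1,\dots,f_r$ vanish, and let $N\geq m$. Then there is a non-zero $b\in\spn\{z_n:n>N\}$ with $q(b)=0$ for all $q\in\QQ(V)$.
\end{lemma}

\begin{proof}
By \eqref{eq:diag}, it suffices to show that $0$ lies in the convex hull of $\{\hat z_n|_{\QQ(V)}:n>N\}$; we then take the $t_n$ to be the square roots of the convex coefficients.

Suppose it does not. In a finite-dimensional space, a non-empty convex set can be properly separated from any point outside it \cite[Theorem 11.3]{rock}. So there is a $q\in\QQ(V)\subseteq\QQ_m$ such that $q(z_n)\geq 0$ for all $n>N$, with strict inequality for at least one such $n$. By (d), $q$ is non-negative and not identically zero as a linear function on $C_m$. Hence $q(u_p)\geq 0$ for all $p$, and $q(u_p)>0$ for some $p$. So $\sigma(q)>0$. But $\sigma$ vanishes on $\QQ(V)$ because $f_1,\dots,f_r$ vanish on $V$, a contradiction.
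\end{proof}

\subsection{Building the null subspace}

Call a finite-dimensional subspace of $\bigcup_mV_m$ \emph{good} if $P_1,\dots,P_r$ and $f_1,\dots,f_r$ all vanish on it. The zero subspace is good. To prove Theorem \ref{thm:cubic}, it is enough to show that every good subspace $V$ is properly contained in another one, and then take the union of a strictly increasing sequence.

Choose $m$ with $V\subseteq V_m$. Applying Lemma \ref{lm:block} repeatedly, we find non-zero common zeros $b_1,\dots,b_{2r+1}$ of $\QQ(V)$ which are linear combinations of disjoint sets of the vectors $z_n$ with $n>m$. By the Borsuk--Ulam theorem, their span contains a non-zero $y$ with
$$P_i(y)=f_i(y)=0\qquad (i\leq r).$$
Let $v\in V$ and $i\leq r$. We have $T_i(v,y,y)=0$ by \eqref{eq:diag}, and $T_i(v,v,y)=0$ by (b), since $y\in Y_m$. Therefore $P_i(v+ty)=0$ for all $t\in\R$. As $y\notin V_m$, the subspace $V+\R y$ is good and strictly larger than $V$. \qed

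\section{Open problems}

For odd $d\geq 3$, let $\kappa(d)$ be the least cardinal $\kappa$ with the following property: whenever the weak$^*$ density of $X^*$ is at least $\kappa$, every $d$-form on $X$ has an infinite-dimensional null subspace. Theorem \ref{thm:AH} gives $\aleph_1\leq\kappa(d)\leq\beth_{d+1}$. We have shown that
$$\kappa(3)=\aleph_1\qquad\text{and}\qquad\kappa(d)>\cc\quad\text{for all odd } d\geq 15 .$$
Our arguments do not locate the exact degree at which the behaviour changes.

\begin{prob}
For which $d\in\{5,7,9,11,13\}$ is $\kappa(d)=\aleph_1$?
\end{prob}

Replacing the fourth powers in $A$ by squares would give a form of degree $9$, but then the comparison of degrees in Claim \ref{clm:limit} breaks down.

The next question is whether the iterated exponentials in Theorem \ref{thm:AH} are really needed.

\begin{prob}
Is $\sup_d\kappa(d)=\beth_\omega$?
\end{prob}

A first step would be a version of Proposition \ref{prop:comp} for maps $\Phi$ of arbitrary odd degree, with $A$ allowed to depend on the degree. Such a version would also give a positive answer to our last question.

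\begin{prob}
Let $3<p<\infty$. Is there a form of odd degree on $\ell_p(\omega_1)$ with no infinite-dimensional null subspace?
\end{prob}

\end{document}
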